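\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{Char}
\DeclareMathOperator{\ad}{ad}

\title[First integrals and contact coordinates]{Optimal Construction of Contact Coordinates\\ for Partial Prolongations}
\author{Claude}
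\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 58A17, 12H05, 93B18}
\keywords{Goursat bundle, partial prolongation, contact coordinates, first integral, differential Galois theory, Brunovsk\'y normal form}

\begin{document}

\begin{abstract}
Let $\CV$ be a Goursat bundle of rank $P+1$. Vassiliou constructed contact coordinates for $\CV$, on an open dense set, from $P+1$ first integrals. We determine how many first integrals are really needed. When substitution and elimination are allowed, the answer is one: any regular first integral of one explicit system of ordinary differential equations with parameters yields a polynomial normal form at a prescribed point, singular or not. When the integrals are used only through differentiation and algebra, the answer is $P+1$, even if quadratures and linear differential equations with parameters cost nothing. In that case the orders of the integrations are also determined. The lower bounds are attained by polynomial distributions.
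\end{abstract}

\maketitle

\section{Introduction}

The distributions that are locally equivalent to a partial prolongation of the contact distribution on $J^1(\R,\R^P)$ can be recognised by differentiation and linear algebra \cite{RP,V1}. Writing down an equivalence is harder, because it requires integration. Vassiliou \cite[Theorems 4.2 and 4.3]{V2} showed that $P+1$ first integrals of certain geometrically defined Pfaffian systems are enough: on an open dense set, their derivatives supply all the other contact coordinates. His algorithm {\tt Contact} remains the basic tool in recent work on feedback linearisation \cite{CKV}.

The number $P+1$ is regarded as minimal in \cite{V2} because it equals the number of independent and dependent variables. The algorithm of Gardner and Shadwick \cite{GS} has the corresponding count for control systems. This does not exclude a better method, which might integrate other Pfaffian systems, or obtain several first integrals from one.

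Our aim is to find the true minimum. It depends on what may be done with a first integral once it has been found.
\begin{enumerate}
\item If substitution and elimination are allowed, \emph{one} first integral suffices, whatever the value of $P$ (Theorem \ref{one}). It can be any first integral, regular at the origin, of one explicit system with auxiliary parameters. The construction works at every point of the manifold. It gives contact coordinates wherever they exist, and a polynomial normal form elsewhere.
\item If only differentiation and algebra are allowed, as in {\tt Contact}, then $P+1$ first integrals suffice at every point (Theorem \ref{point}), and no procedure can manage with fewer (Theorem \ref{lower}). The procedure may integrate arbitrary integrable Pfaffian systems, chosen adaptively, and may use any number of quadratures and linear equations. It must still integrate essentially the systems of \cite{V2}, and it cannot lower the order of any one of the integrations.
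\end{enumerate}

The normal forms at singular points are of the kind introduced by Kumpera and Ruiz and extended to total prolongations by Pasillas-L\'epine and Respondek \cite{PR}; our concern is their cost. The construction from one integral builds on Mayer's reduction of a Pfaffian system to ordinary differential equations \cite{May}. The lower bound uses a form of Umemura's infinitesimal Galois group \cite{U}; see also Malgrange \cite{Mal}. Its closest precedent is Casale's irreducibility theorem for the first Painlev\'e equation \cite{Ca}, which excludes towers of simpler integrations for a foliation of codimension two. Here integrations of every codimension are admitted, and they have to be counted.

Section 2 fixes notation. Sections 3 and 4 contain the constructions and Section 5 the lower bound. Section 6 gives examples and the lower bound for static feedback linearisation.

\section{Preliminaries}

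\subsection{Partial prolongations and Goursat bundles}
Objects are $C^\infty$ until Section 5. Braces denote the span of vector fields or forms, and $\perp$ the annihilator. The derived flag of $\CV\subset TM$ is given by $\CV^{(0)}=\CV$ and $\CV^{(j+1)}=\CV^{(j)}+[\CV^{(j)},\CV^{(j)}]$. The bracket induces the \emph{structure tensor} $\Lambda^2\CV^{(j)}\to\CV^{(j+1)}/\CV^{(j)}$. Its null space is the Cauchy bundle $\ch\CV^{(j)}$, which is integrable.

A \emph{type} is a list $\tau=\langle\rho_1,\dots,\rho_k\rangle$ of non-negative integers with $\rho_k>0$. Put $\Delta_j=\rho_j+\dots+\rho_k$ and $P=\Delta_1$. Take $P$ variables $z^a$ of orders $k_a$, with $\rho_j$ of them of order $j$. The \emph{partial prolongation} $\mathcal C(\tau)$ is given in the \emph{contact coordinates} $x$, $z^a_l$ $(0\le l\le k_a)$ by
\[
\mathcal C(\tau)^\perp=\{dz^a_l-z^a_{l+1}\,dx:\ 0\le l<k_a\}.
\]
We assume $\tau\ne\langle1\rangle$. This excludes only the Darboux problem in dimension three, and is weaker than the assumption $k>1$ of \cite[Theorem 4.1]{V2}.

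A \emph{Goursat bundle of type $\tau$} \cite[Definition 3.2]{V2} is a sub-bundle $\CV\subset TM$ of rank $P+1$ with the following properties, which are all that we use.
\begin{itemize}
\item[{[i]}] $\CV^{(j)}/\CV^{(j-1)}$ has constant rank $\Delta_j$, and $\CV^{(k)}=TM$.
\item[{[ii]}] $\ch\CV^{(j)}$ has corank $\Delta_{j+1}+1$ in $\CV^{(j)}$ for $0\le j<k$. In particular $\ch\CV=0$.
\item[{[iii]}] For $1\le j<k$, the bundle $\CF_j=\CV^{(j-1)}\cap\ch\CV^{(j)}$ is integrable and has corank one in $\CV^{(j-1)}$. It therefore has corank $\rho_j$ in $\ch\CV^{(j)}$.
\item[{[iv]}] If $\rho_k>1$, then $\CV^{(k-1)}$ contains an integrable sub-bundle $\CF_k$ of corank one, the \emph{resolvent bundle}.
\end{itemize}
The resolvent bundle is the sum of the null spaces of the forms $d\omega|_{\CV^{(k-1)}}$, as $\omega$ runs through a frame of $(\CV^{(k-1)})^\perp$. Thus all these bundles are canonical and are found without integration.

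Put $\CL_j=\CF_j$, except that $\CL_k=\ch\CV^{(k-1)}$ when $\rho_k=1$. Put
\[
e_j=\rho_j\quad(j<k),\qquad e_k=\operatorname{codim}\CL_k=\max(\rho_k+1,3).
\]
In $\mathcal C(\tau)$, a complete set of first integrals of $\CL_j$ is given by $x$ and the $z^a_l$ with $l\le k_a-j$. In the exceptional case it is $x,z_0,z_1$, where $z$ is the variable of order $k$. Hence \emph{every system of contact coordinates contains a complete set of first integrals of each $\CL_j$}.

\subsection{Fundamental functions}
Fix $o\in M$. If $\rho_k=1$, choose a first integral $x$ of $\CL_k$ with $dx\neq0$ on $\CV^{(k-1)}_o$. If moreover $\CV_o\not\subset\CL_k$, choose it with $dx\ne0$ on $\CV_o$. Put $\CF_k=\CV^{(k-1)}\cap\ker dx$. This bundle is integrable, being the preimage of a line field on the three-dimensional local quotient by $\CL_k$.

\begin{definition}[after \cite{V2}]
The \emph{fundamental functions of order $k$} at $o$ are $\rho_k+1$ first integrals of $\CF_k$ independent at $o$, including $x$ if $\rho_k=1$. Those \emph{of order $j<k$} are $\rho_j$ first integrals of $\CF_j$ whose differentials at $o$ are independent on $\ch\CV^{(j)}$.
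\end{definition}

\subsection{Operations}
Following Lie, an \emph{integration of order $m$} is the determination of one further first integral of an integrable Pfaffian system whose rank exceeds by $m$ the number of its known independent first integrals. An example is finding a first integral of $m$ first order ordinary differential equations with parameters. The \emph{finite operations} are arithmetic, differentiation, substitution and elimination, the last meaning the solution of equations to which the implicit function theorem applies.

\section{Coordinates at an arbitrary point}

We define lists $u^j=(u^j_0,\dots,u^j_{\Delta_j})$ for $j=k,\dots,1$. The list $u^k$ consists of the fundamental functions of order $k$. Given $u^j$, choose a section $Z_j$ of $\CV^{(j-1)}$ and reorder the list so that $Z_ju^j_0(o)\neq0$. Put
\begin{equation}\label{slopes}
s^j_a=\frac{Z_ju^j_a}{Z_ju^j_0},\qquad 1\le a\le\Delta_j .
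\end{equation}
For $j>1$, the list $u^{j-1}$ consists of $u^j_0$, the $s^j_a$, and the fundamental functions of order $j-1$.

\begin{theorem}\label{point}
Let $\CV$ be a Goursat bundle of type $\tau$ and let $o$ be any point of $M$. The choices above are possible. The $P+1$ fundamental functions and the $s^j_a$ are coordinates near $o$, and
\begin{equation}\label{nf}
\CV^\perp=\{du^j_a-s^j_a\,du^j_0:\ 1\le j\le k,\ 1\le a\le\Delta_j\}.
\end{equation}
Contact coordinates exist near $o$ if and only if $\CV_o\not\subset\CL_k$. In that case one may take all the $u^j_0$ equal, and \eqref{nf} is $\mathcal C(\tau)^\perp$.
\end{theorem}

\begin{proof}
We prove two statements by descending induction on $j$. First, the functions constructed up to and including $u^j$ are a complete set of independent first integrals of $\CF_j$. Second, the $du^j_a$ are a basis of $(\CV^{(j)}/\CF_j)^*$. Both hold for $j=k$.

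Assume them for $j$, and omit the superscript on $u$ and $s$. Since $\CV^{(j-1)}/\CF_j$ is a line in $\CV^{(j)}/\CF_j$, suitable $Z_j$ and $u_0$ exist. The forms $du_a-s_a\,du_0$ cut $\CV^{(j-1)}$ out of $\CV^{(j)}$, and $\CF_j=\CV^{(j-1)}\cap\ker du_0$.

Up to sign, the structure tensor of $\CV^{(j-1)}$ has components $du_0\wedge ds_a$. It is onto at every point, so $du_0,ds_1,\dots,ds_{\Delta_j}$ are independent on $\CV^{(j-1)}$. Their common kernel there is $\ch\CV^{(j-1)}$. Adjoining the $s_a$ thus gives a complete set of independent first integrals of $\ch\CV^{(j-1)}$. If $j>1$, adjoining the fundamental functions of order $j-1$ gives both statements for $j-1$. If $j=1$, we have coordinates, and \eqref{nf} follows.

If $\CV_o\not\subset\CL_k$, then $Zx(o)\ne0$ for some section $Z$ of $\CV$ and some fundamental function $x$ of order $k$. Take $Z_j=Z$ and $u^j_0=x$ throughout. Conversely, in $\mathcal C(\tau)$ the form $dx$ annihilates $\CL_k$ and nowhere annihilates the distribution.
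\end{proof}

The set where $\CV\not\subset\CL_k$ is open and dense, since $\CL_k$ is integrable and $\CV^{(k)}=TM$. The proof also shows that the first integrals of $\ch\CV^{(j)}$ are known before the fundamental functions of order $j$ are sought. So the $P+1$ integrations have orders at most
\begin{equation}\label{orders}
e_k,\ \rho_k,\ \rho_k-1,\dots,1;\qquad \rho_{k-1},\dots,1;\qquad\dots;\qquad \rho_1,\dots,1 .
\end{equation}

\section{Construction from a single first integral}

We place several linearly transformed copies of Mayer's equations in one system, each copy along its own subspace of the parameters. These subspaces meet at the origin, where the system is trivial. A first integral has only one differential there, and so its restrictions to the different copies cannot all carry the same information.

Let $\mathcal G_1,\dots,\mathcal G_r$ be integrable distributions, the $i$th being given near the origin of its own space by
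\begin{equation}\label{pf}
dp=0,\qquad db=\Gamma_i(a,b,p)\,da,\qquad b\in\R^m .
\end{equation}
The dimensions of $a$ and $p$ may depend on $i$. A common value of $m$ can be arranged by adding dummy variables $b'$ with $db'=0$. Let $G$ be a basis of the space of $m\times m$ matrices consisting of invertible matrices. Introduce parameters $p_i$ and $a_{ig}$, for $1\le i\le r$ and $g\in G$, and consider the $m$ equations
\begin{equation}\label{ode}
\frac{db}{d\sigma}=\sum_{i=1}^r\sum_{g\in G}g\,\Gamma_i(\sigma a_{ig},g^{-1}b,p_i)\,a_{ig}.
\end{equation}
A first integral $f$ of \eqref{ode} is \emph{regular} if it is smooth near the origin in all the variables and $\pd f/\pd b\ne0$ at the origin. Regular first integrals exist by the flow box theorem.

\begin{lemma}\label{mayer}
From any regular first integral of \eqref{ode}, finite operations give a complete set of first integrals of every $\mathcal G_i$ near the origin.
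\end{lemma}

\begin{proof}
Fix $i$. The leaf of $\mathcal G_i$ through $(a,b,p)$ meets $a=0$ at a point $(0,\pi(a,b,p),p)$, and it suffices to find $\pi$. For $g\in G$, define $f_g(\sigma,\beta,a,p)$ by substituting in $f$ the values $b=g\beta$, $a_{ig}=a$, $p_i=p$, and zero for all other parameters. Then $f_g$ is a first integral of
\[
d\beta/d\sigma=\Gamma_i(\sigma a,\beta,p)\,a .
\]
Along a solution, $(\sigma a,\beta(\sigma),p)$ stays in one leaf of $\mathcal G_i$. Hence
\begin{equation}\label{id}
f_g(\sigma,\beta,a,p)=f_g\big(0,\pi(\sigma a,\beta,p),a,p\big).
\end{equation}
At the origin $\pd f_g/\pd\beta=\ell g$, where $\ell=\pd f/\pd b(0)\neq0$. As $G$ spans all matrices, the covectors $\ell g$ span $(\R^m)^*$. Choose $m$ of the $f_g$ for which they form a basis, and call the resulting vector function $\mathbf f$. Fix a small $\sigma_0\ne0$. By \eqref{id}, near the origin
\begin{equation}\label{elim}
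\mathbf f\big(0,\pi(a,b,p),a/\sigma_0,p\big)=\mathbf f(\sigma_0,b,a/\sigma_0,p).
\end{equation}
Since $\pd\mathbf f/\pd\beta$ is invertible at the origin, this determines $\pi$ by elimination.
\end{proof}

\begin{theorem}\label{one}
Let $\CV$ be a Goursat bundle of type $\tau$ and let $o$ be any point of $M$.
\begin{itemize}
\item[{\rm[i]}] Finite operations on $\CV$ produce a system \eqref{ode} with $m=\dim M-P$ such that any one regular first integral of it yields, by finite operations, the coordinates of Theorem \ref{point} near $o$. These can be taken to be contact coordinates whenever contact coordinates exist near $o$.
\item[{\rm[ii]}] Alternatively, such coordinates are obtained from finite operations and one integration of order $e_j$ for each $j$ with $\rho_j>0$.
\end{itemize}
\end{theorem}

\begin{proof}
[i] Centre a chart at $o$. After a linear change of coordinates, each $\CL_j$ has the form \eqref{pf} with no variables $p$. Its codimension is at most $\dim M-P$. Apply Lemma \ref{mayer} to all the $\CL_j$ with $\rho_j>0$ at once. If $\rho_k>1$, the fundamental functions are selected from the resulting first integrals by linear algebra at $o$.

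If $\rho_k=1$, we include one more distribution in the list. Let $S$ be the three-dimensional slice $a=0$ for $\CL_k$, and let $\pi$ be the retraction onto $S$ along $\CL_k$. The linear map $d\pi_o$ is known in advance. So we can choose a linear function $x_0$ on $S$ such that $x=x_0\circ\pi$ meets the requirements of Section 2.2. The line field $\CV^{(k-1)}\cap TS\cap\ker dx_0$ on $S$ is also known in advance, and this is the distribution we include. Its first integrals, composed with $\pi$, are those of $\CF_k$. In both cases Theorem \ref{point} completes the construction.

[ii] First treat $\CL_k$ alone, together with the line field if $\rho_k=1$. Here $m=e_k$. Suppose the fundamental functions of all orders above $j$ have been found. By the proof of Theorem \ref{point}, they give a complete set $p$ of first integrals of $\ch\CV^{(j)}$. In a chart that includes $p$, the bundle $\CF_j$ has the form \eqref{pf} with $m=\rho_j$, and Lemma \ref{mayer} applies.
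\end{proof}

Part [ii] retains only the first term of each group in \eqref{orders}, so it saves integrations without raising any order. Part [i] proves the correctness of the following algorithm.

\medskip
\begin{center}\textbf{Algorithm Single Integral}\end{center}
{\small
\noindent{\tt INPUT:} A Goursat bundle $\CV$ and a point $o$.
\begin{enumerate}
\item Compute the $\CL_j$ with $\rho_j>0$ and, if $\rho_k=1$, the line field on $S$.
\item Write them in the form \eqref{pf} and assemble \eqref{ode}.
\item Find one regular first integral of \eqref{ode}.
\item Solve \eqref{elim} for each distribution, and select the fundamental functions.
\item Compute the functions \eqref{slopes}, keeping $u^j_0$ fixed if $\CV_o\not\subset\CL_k$.
\end{enumerate}
{\tt OUTPUT:} Coordinates near $o$ in which $\CV$ has the form \eqref{nf}.}
\medskip

Theorem \ref{one} concerns the number of integrations. It does not assert that step 3 is easier to carry out in closed form than the integrations it replaces.

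\section{The minimum without substitution}

\subsection{Procedures}
In this section everything is real analytic. We allow auxiliary variables, so we work on connected open sets $U\subset M\times\R^{n'}$ with fixed coordinates $Y$. Pfaffian systems on $M$ are identified with their pull-backs. Let $\CM(U)$ be the field of quotients of analytic functions on $U$. A \emph{differential field} is a subfield that contains $\R(Y)$ and is stable under the $\pd/\pd Y_i$. We write $K\langle f\rangle$ for the differential field generated by $K$ and $f$.

\begin{definition}\label{proc}
A \emph{procedure} starts from the differential field $K_0$ generated by the coefficients of the given distribution. It enlarges the current field $K$ by finitely many steps, chosen adaptively, of the following kinds.
\begin{itemize}
\item[{[A]}] Adjoin a function algebraic over $K$.
\item[{[L]}] Name a coordinate system $(p,q)$ consisting of elements of $K$ and a compatible linear system $\pd W/\pd q_\mu=A_\mu W$ over $K$. Adjoin an invertible matrix solution $W$.
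\item[{[I]}] Name an integrable Pfaffian system $\CI$ defined over $K$. Adjoin a first integral $f$ of $\CI$. The \emph{order} of the step is the rank of $\CI$ minus the largest number of independent first integrals of $\CI$ in $K$.
\end{itemize}
In [L] and [I] the procedure may demand that the answer not annul finitely many given differential polynomials over $K$, none of which vanishes on all solutions. Otherwise it has no control over which solution is returned. The set $U$ may shrink at each step.
\end{definition}

Only steps [I] are counted. Steps [L] are the linear systems with parameters studied in \cite{CS}. They cover quadratures with parameters, Riccati equations, and the elementary functions of known quantities. The demands allow any polynomial nondegeneracy condition, such as independence from earlier integrals. Thus {\tt Contact} is a procedure, and so is the construction of Section 3 at a generic point.

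\subsection{The Galois algebra of a foliation}
Fix a foliation $\CL$ and coordinates $\zeta=(w,v)$ on $U$ with $\CL=\{\pd/\pd v\}$. We assume that the $v$ lie in $K$, but not that the $w$ do. Let $C\subset\CM(U)$ be the field of first integrals of $\CL$, and put $H=K\langle C\rangle$. By the chain rule $H$ is generated by $C$ and $K\langle w\rangle$, so it is countably generated over $C$. A \emph{transverse field} is a vector field $\eta=\sum\eta^\mu\pd/\pd w^\mu$ with $\eta^\mu\in C$.

\begin{definition}
Let $\g(K)$ be the set of transverse fields $\eta$ for which $H$ has a derivation $\delta_\eta$ that commutes with the $\pd/\pd Y_i$, vanishes on $K$, and equals $\eta$ on $C$.
\end{definition}

The derivation $\delta_\eta$ is unique. Hence $\g(K)$ is a Lie algebra, with $\delta_{[\eta,\eta']}=[\delta_\eta,\delta_{\eta'}]$.

We use the following elementary fact. If a subspace of $E^n$ is stable under some derivations of the field $E$, then these derivations annihilate the entries of its reduced echelon basis. It follows that $g_1,\dots,g_n\in\CM(U)$ are linearly independent over $C$ if and only if some Wronskian $\det(\pd_v^{\beta_i}g_l)$ is non-zero. In particular, such independence persists when $U$ shrinks and $C$ grows.

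\begin{lemma}\label{gal}
\begin{itemize}
\item[{\rm(a)}] A transverse field $\eta$ lies in $\g(K)$ if and only if, for every polynomial relation $R(\pd_\zeta^\alpha g)=0$ over $C$ among the $\zeta$-derivatives of a set of generators $g$ of the field $K$,
\begin{equation}\label{crit}
\sum_{\alpha,g}\frac{\pd R}{\pd(\pd_\zeta^\alpha g)}\,\pd_\zeta^\alpha(\eta g)=0 .
\end{equation}
\item[{\rm(b)}] Every $\eta\in\g(K)$ annihilates $K\cap C$.
\item[{\rm(c)}] If $\CI\subset\CL^\perp$ is defined over $K$, then every $\eta\in\g(K)$ maps first integrals of $\CI$ to first integrals of $\CI$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The Jacobian matrices between $Y$ and $\zeta$ are mutually inverse, so $H$ is also the field generated by $C$ and the $\pd_\zeta^\alpha g$. Thus \eqref{crit} says that $H$ has a derivation $\theta$ that commutes with the $\pd/\pd\zeta_i$, vanishes on $C$, and equals $\eta$ on $K$.

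Given $\delta_\eta$, put $\theta=\eta-\delta_\eta$. It annihilates $C$ and $v$. The bracket of $\delta_\eta$ with a vector field over $H$ is again such a vector field. So $[\theta,\pd/\pd\zeta_i]$ is a vector field annihilating $\zeta$, and is zero. The converse is the same argument with $Y$ and $\zeta$ exchanged.

(b) If $c\in K\cap C$, then $\eta c=\delta_\eta c=0$.

(c) Let $c$ be a first integral of $\CI$, and let $X\in\CI^\perp$ have coefficients in $K$. Then $X\eta c=X\delta_\eta c=\delta_\eta Xc=0$.
\end{proof}

By (a) and the Wronskian criterion, $\g(K)$ is defined by a system of linear differential equations that does not change when $U$ shrinks.

We call the following algebras of analytic transverse fields \emph{standard}, for any choice of the coordinates $w$. The algebra $\mathfrak w_e$ is spanned by all $\eta_Q=Q(w)\,\pd/\pd z$, where $z$ is one of $w^1,\dots,w^e$. When $w=(x,z,z_1)$, the algebra $\mathfrak k$ consists of all contact fields of $dz-z_1dx$,
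\[
\eta_Q=-Q_{z_1}\pd_x+(Q-z_1Q_{z_1})\pd_z+(Q_x+z_1Q_z)\pd_{z_1},
\]
and $\mathfrak k'$ consists of those with $Q=Q(x,z)$. In every case
\begin{equation}\label{br}
[\eta_1,\eta_Q]=\eta_{\pd Q/\pd z},\qquad[\eta_z,\eta_{z^n}]=(n-1)\eta_{z^n}.
\end{equation}
A linear differential operator that annihilates all polynomials is zero. Hence \emph{$\g(K)$ contains a standard algebra as soon as it contains the $\eta_Q$ with $Q$ polynomial}.

\subsection{The effect of a step}
We give the real entire maps $\R^r\to\R^d$ their usual Fr\'echet topology, and call a property \emph{generic} if it holds on a residual set.

\begin{lemma}\label{gen}
Let $E\subset\CM(U)$ be a field countably generated over $C$, and let $\psi:U\to\R^r$ be analytic with $\pd\psi/\pd v\not\equiv0$. For generic $F:\R^r\to\R^d$, the components of all the $(\pd^\alpha F)\circ\psi$ are algebraically independent over $E$.
\end{lemma}

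\begin{proof}
Write $E$ as the fraction field of a $C$-algebra with a countable basis. Take finitely many basis elements $g_i$ and finitely many distinct monomials $m_l$ in the components of a jet $J$ of $F$. There are countably many such choices. So it suffices to show that, for generic $F$, the $N$ products $g_i\,m_l(J\circ\psi)$ are linearly independent over $C$.

By the Wronskian criterion, there is a connected piece $S$ of a leaf, near which the $g_i$ are analytic, such that the $g_i|_S$ are linearly independent over $\R$ and $\psi|_S$ is not constant. The functions $g_i(y)m_l(J)$ of the pair $(y,J)$, $y\in S$, are then linearly independent. Their values at suitable pairs $(y_\nu,J_\nu)$, $1\le\nu\le N$, therefore have non-zero determinant. Move the $y_\nu$ slightly so that the $\psi(y_\nu)$ are distinct. Some polynomial $F$ has jet $J_\nu$ at $\psi(y_\nu)$ for every $\nu$.

The determinant, formed with the jets of $F$ at these points, is thus a non-zero continuous polynomial function of $F$. It is non-zero on an open dense set. For $F$ in this set it remains non-zero on neighbouring leaves, which gives independence over $C$.
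\end{proof}

After shrinking $U$, we answer a step [I] by $f=F\circ\psi$, where $\psi$ is a complete set of first integrals of $\CI$. We answer a step [L] by $W=W_0\cdot(F\circ p)$, where $W_0$ is one invertible solution. Each demand of the procedure reduces to a non-zero polynomial in the jet of $F$, so all are met for generic $F$. We speak of \emph{generic answers}.

\begin{lemma}\label{step}
Let $K'$ be obtained from $K$ by one step with a generic answer.
\begin{itemize}
\item[{\rm(a)}] If the step is {\rm[I]} with $\CI\subset\CL^\perp$, then $\g(K')$ contains every $\eta\in\g(K)$ with $\eta f=0$.
\item[{\rm(b)}] For any other step, $\g(K')$ contains every standard algebra that $\g(K)$ contains.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), $f\in C$, so $H$ is unchanged and $\delta_\eta f=\eta f=0$.

For (b), it is enough to extend $\delta_\eta$ to a derivation of the compositum $HK'$ that vanishes on $K'$. Its brackets with the $\pd/\pd Y_i$ then vanish on $H$ and on $K'$, hence everywhere. For a step [A], the unique extension has this property. Two cases remain.

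\smallskip
\emph{Case 1: a step {\rm[I]} with $\CI\not\subset\CL^\perp$, or a step {\rm[L]} with some $p_i\notin C$.}
For [I], let $r$ be the rank of $\CI$. After renumbering, the equations for $f$ express its remaining first derivatives through those in $Y_1,\dots,Y_r$, with coefficients in $K$. So $K'=K(T)$, where $T$ consists of $f$ and all its derivatives in $Y_1,\dots,Y_r$. These are related to the $(\pd^\alpha F)\circ\psi$ by an invertible block triangular linear transformation over $H\langle\psi\rangle$. By Lemma \ref{gen} applied to that field, $T$ is algebraically independent over $H$. We may therefore put $\delta_\eta T=0$. For [L], argue in the same way with the entries of the $\pd_p^\alpha W$, the map $\psi=p$ and the field $H\langle W_0\rangle$.

\smallskip
\emph{Case 2: a step {\rm[L]} with all $p_i\in C$.}
Let $C_p\subset C$ be the field of functions annihilated by the $\pd/\pd q_\mu$. By Lemma \ref{gal}(b), $\eta p=0$ for $\eta\in\g(K)$, so every $\delta_\eta$ vanishes on $C_p$. The field $H(W)$ is stable under the $\pd/\pd q_\mu$.

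Fix $\eta\in\g(K)$. Consider the pairs $(a,B)$, a scalar and a matrix over $H(W)$, for which $H(W)$ has a derivation $\delta'$ with
\[
\delta'|_H=a\,\delta_\eta,\qquad \delta'W=WB .
\]
They form a vector space over $H(W)$. Derivations extend in characteristic zero, so some pair has $a=1$. Since $\delta'A_\mu=0$, the derivation $[\pd/\pd q_\mu,\delta']$ has the pair $(\pd a/\pd q_\mu,\pd B/\pd q_\mu)$. The first vector of the reduced echelon basis is therefore of the form $(1,B_\eta)$ with $B_\eta$ over $C_p$. Call the corresponding derivation $\delta'_\eta$. Brackets of these $C_p$-linear derivations correspond to commutators of their matrices.

Let $\mathfrak n$ be the set of $\eta\in\g(K)$ for which $\delta_\eta$ has an extension to $H(W)$ annihilating $W$. By the last remark, $\mathfrak n$ is an ideal of $\g(K)$. Suppose that $\g(K)$ contains a standard algebra, and let $\chi\in C_p[X]$ be the characteristic polynomial of $\ad B_{\eta_z}$. The derivation
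\[
\chi(\ad\delta'_{\eta_z})\,\delta'_{\eta_{z^n}}
\]
annihilates $W$, by the Cayley--Hamilton theorem. By \eqref{br}, it restricts to $\chi(n-1)\,\delta_{\eta_{z^n}}$ on $H$. Choosing $n$ with $\chi(n-1)\neq0$, we find $\eta_{z^n}\in\mathfrak n$. The first formula of \eqref{br} now gives $\eta_1\in\mathfrak n$, and then $\eta_Q\in\mathfrak n$ for every polynomial $Q$.

Finally, let $W_m$ be the matrix of multiplication by the Taylor polynomial of $W$ in $p$, acting on vector-valued polynomials truncated at degree $m$. It is invertible and solves a system of the same kind over $K$. Its entries generate the same field as those of the $\pd_p^\alpha W$ with $|\alpha|\le m$. Apply the argument to every $W_m$. For polynomial $Q$, the resulting extensions of $\delta_{\eta_Q}$ agree with each other, and together they give the required derivation of $HK'$.
\end{proof}

\begin{proposition}\label{count}
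Suppose that a procedure receives generic answers and reaches a field containing a complete set of first integrals of $\CL$.
\begin{itemize}
\item[{\rm(a)}] If $\g(K_0)\supset\mathfrak w_e$, it has made $e$ steps {\rm[I]} with $\CI=\CL^\perp$, of orders at least $e,e-1,\dots,1$.
\item[{\rm(b)}] If $\g(K_0)\supset\mathfrak k$, it has made a step {\rm[I]} of order $3$ with $\CI=\CL^\perp$, and a later one of order at least $1$ with $\CI\subset\CL^\perp$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{gal}(b), the final field has $\g=0$. By Lemma \ref{step}(b), only a step [I] with $\CI\subset\CL^\perp$ can destroy a standard algebra.

(a) Suppose that $\g(K)\supset\mathfrak w_e$ with $e\ge1$, and that such a step has answer $f$. If $\mathfrak w_e$ annihilates $f$, it survives. Otherwise we may assume $c=\pd f/\pd w^e\ne0$. By Lemma \ref{gal}(c), $c$ and all the $w^\mu c$ are first integrals of $\CI$. Hence so are all the $w^\mu$, and $\CI=\CL^\perp$. The order is at least $e$ by Lemma \ref{gal}(b). Shrink $U$ and replace the coordinate $w^e$ by $f$. The algebra $\mathfrak w_{e-1}$ of the new coordinates lies in the old $\mathfrak w_e$ and annihilates $f$, so it survives. The claim follows by induction.

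(b) The algebra $\mathfrak k$ survives until such a step has a non-constant answer. After shrinking $U$, this answer can be taken as the coordinate $x$ of a Darboux system $(x,z,z_1)$. The contact fields with $Q=zz_1$ and $Q=z_1^2$ send $x$ to $-z$ and $-2z_1$. So $\CI=\CL^\perp$, and the order is $3$, by Lemma \ref{gal}. The algebra $\mathfrak k'$ of these coordinates annihilates $x$ and survives. It can be destroyed only by a further such step whose answer it does not annihilate. That answer is independent of $K\cap C$, so the step has order at least $1$.
\end{proof}

\subsection{Rational foliations with a large Galois algebra}
Fix a transcendental real number $\eps$. Given polynomial vector fields $\xi_1,\dots,\xi_r$ on $\R^d$ with coefficients in $\Q$, put
\begin{equation}\label{xi}
\xi(t)=\eps\sum_{i=1}^rh_i(t)\,\xi_i,\qquad h_i(t)=\frac{t}{t-i}.
\end{equation}
Let $\Phi_t$ be the flow of $\xi(t)$ from time $0$, so that $\Phi_t=\mathrm{id}+O(t^2)$. In coordinates $Y=(y,t,v')$ near the origin, with $y\in\R^d$, consider
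\begin{equation}\label{fol}
\CL=\{\pd_t+\xi(t),\ \pd_{v'}\}.
\end{equation}
Its first integrals $w$ are defined by $y=\Phi_t(w)$, and we take $v=(t,v')$.

\begin{lemma}\label{big}
For the foliation \eqref{fol}, the algebra $\g(\R(Y))$ contains the fields $\xi_i$, written in the variables $w$.
\end{lemma}

\begin{proof}
For words $\omega$ in the letters $1,\dots,r$, define $I_\emptyset=1$ and $I_{i\omega}=\int_0^th_iI_\omega\,dt$. These iterated integrals are linearly independent over $\R(t)$. This is well known \cite{DDMS}, and we recall the argument. Take a relation $\sum c_\omega I_\omega=0$ whose longest words are as short as possible, and then as few as possible. Normalise it so that $c_{i\omega}=1$ for one longest word $i\omega$. By minimality its derivative is the trivial relation. So the coefficients of the longest words are constant, and $c'_\omega=-\sum_lc_{l\omega}h_l$. The right side has a non-zero residue at $t=i$, which is impossible.

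We verify \eqref{crit} on a box in the coordinates $(w,v)$. For $\eta=\xi_i$, its left side is the derivative at $\sigma=0$ of $R$ evaluated on
\[
y_\sigma=\Phi_t\circ\exp(\sigma\xi_i).
\]
Every $y_\sigma$ is independent of $v'$ and solves $\pd_ty=\xi(t)(y)$. We may therefore eliminate all $v$-derivatives of $y$ from $R$, and clear denominators. By continuity it suffices to treat a fixed $v'$ and a fixed $w=w_0\in\Q^d$. Then $R=R(t,J)$ is a real polynomial in $t$ and a finite jet $J$ of $y$ at $w_0$.

Each $\xi_l$ prolongs to a polynomial vector field $\hat\xi_l$ over $\Q$ on this jet space. For $\omega=i_1\cdots i_m$ write $\hat\xi_\omega=\hat\xi_{i_m}\cdots\hat\xi_{i_1}$. The jet $J(t)$ of any solution has Chen's expansion \cite{Ch},
\begin{equation}\label{chen}
R(t,J(t))=\sum_\omega\eps^{|\omega|}I_\omega(t)\,(\hat\xi_\omega R)(t,J(0)),
\end{equation}
an identity of formal power series in $t$ obtained by iterating the integral equation.

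For $\sigma=0$ the initial jet is that of the identity, a rational point $J_0$, and \eqref{chen} vanishes. We claim that
\begin{equation}\label{van}
(\hat\xi_\omega R)(t,J_0)=0\quad\text{for every word }\omega .
\end{equation}
The vanishing of \eqref{chen} is a linear system over $\Q(\eps)$ for the coefficients of $R$. So we may assume $R=\sum_n\eps^nR_n$ with each $R_n$ over $\Q$. Since $\eps$ is transcendental, we can compare its powers, and obtain
\[
\sum_{|\omega|\le m}I_\omega(t)\,(\hat\xi_\omega R_{m-|\omega|})(t,J_0)=0\qquad(m\ge0).
\]
The independence of the $I_\omega$ gives \eqref{van}.

The initial jet of $y_\sigma$ is $\exp(\sigma\hat\xi_i)J_0$. Hence the $\sigma$-derivative of \eqref{chen} at $0$ has coefficients $(\hat\xi_i\hat\xi_\omega R)(t,J_0)$, which vanish by \eqref{van}. This proves \eqref{crit}.
\end{proof}

Finitely many fields are enough to generate the algebras we need. Let $b$ and $y$ be different coordinates, and let $Q$ be a monomial of degree $n$ in $b$. Then
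\[
[b^2\pd_b,Q\pd_b]=(n-2)\,bQ\,\pd_b,\qquad[yb\,\pd_b,Q\pd_b]=(n-1)\,yQ\,\pd_b,\qquad[\pd_b,Q\pd_b]=Q_b\,\pd_b .
\]
Starting from $Q=b^3$, these show that the fields $Q\pd_b$ with $\deg Q\le3$ generate all polynomial multiples of $\pd_b$. In $\mathfrak k$, the $\eta_Q$ with $Q(x,z)$ of degree at most $3$ likewise generate the polynomial part of $\mathfrak k'$. Bracketing with $\eta_{z_1^2}$ acts on $Q$ as $-(2z_1\pd_x+z_1^2\pd_z)$. By induction on the degree in $z$, its iterates applied to polynomials in $x,z$ span all polynomials in $x,z,z_1$.

\subsection{The lower bound}

\begin{theorem}\label{lower}
For every type $\tau\ne\langle1\rangle$ there is a Goursat bundle $\CV$ of type $\tau$, spanned by polynomial vector fields near the origin of a Euclidean space, with the following property. Any procedure that receives generic answers and reaches a field containing contact coordinates for $\CV$ has made at least $P+1$ steps {\rm[I]}.

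More precisely, $P+1$ distinct steps can be matched with the terms of \eqref{orders} so that each has at least the indicated order. The steps matched with the group of $\rho_j$ name the system $\CL_j^\perp$ itself. The one exception is the second step of the first group when $\rho_k=1$, which names a subsystem of $\CL_k^\perp$.
\end{theorem}

\begin{proof}
We build $\CV$ by Cartan prolongations, twisting each by a flow \eqref{xi}. All spaces are neighbourhoods of the origin.

Start with $N_k=\R^{\rho_k+1}$ and $\CD_k=TN_k$, with its coordinate frame. Call all the coordinates of $N_k$ \emph{new}. Suppose that $N_j$, with coordinates $y$, and a frame $X_0,\dots,X_{\Delta_j}$ of $\CD_j\subset TN_j$ are given. Let the $\xi_i$ be the fields $Q\pd_b$, where $b$ is a new coordinate and $Q$ is a monomial in $y$ of degree at most $3$. On $M_{j-1}=N_j\times\R^{\Delta_j}$, with further coordinates $t=v_1,v_2,\dots,v_{\Delta_j}$, put
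\[
\CV_{j-1}=\Big\{Z=X_0+\sum_av_aX_a,\quad\pd_t+\xi(t),\quad\pd_{v_2},\dots,\pd_{v_{\Delta_j}}\Big\}.
\]
For $j>1$, put
\[
N_{j-1}=M_{j-1}\times\R^{\rho_{j-1}},\qquad\CD_{j-1}=\CV_{j-1}\oplus T\R^{\rho_{j-1}}.
\]
The new coordinates are now those of $\R^{\rho_{j-1}}$. The frame is the displayed one, beginning with $Z$, followed by the new coordinate fields. At every stage the $\xi_i$ are Cauchy vectors of $\CD_j$, so $\Phi_t$ preserves $\CD_j$.

When $\rho_k=1$ we make two changes. At stage $k$ we take no $\xi_i$, so that $M_{k-1}=J^1(\R,\R)$ with its contact distribution. At stage $k-1$ we add to the $\xi_i$ the contact fields $\eta_Q$ of $M_{k-1}$, where $Q$ is $z_1^2$ or a monomial in $x,z$ of degree at most $3$. These also preserve $\CD_{k-1}$.

Let $\CV=\CV_0$. Clearing denominators gives it a polynomial frame. We claim that $N_j$ has coordinates $x$, $z^a_l$ $(0\le l\le k_a-j)$ in which $\CD_j^\perp$ is spanned by the forms $dz^a_l-z^a_{l+1}dx$ $(l<k_a-j)$, and that $X_0x(0)\neq0$. This is clear for $j=k$. Assume it for $j$, and use the coordinates $w=\Phi_t^{-1}(y)$ and $v$ on $M_{j-1}$. In them
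\[
\CV_{j-1}=\{Z,\pd_v\},\qquad Z=\Phi_t^*\Big(X_0+\sum_av_aX_a\Big)=X_0+\sum_av_aX_a+O(t^2),
\]
and $Z$ lies in the fibre of $\CD_j$ at $w$. So $(w,v)\mapsto(w,[Z])$ is a local diffeomorphism to $\mathbb P\CD_j$ at the origin. The old coordinates evaluated at $w$, together with the quotients $Zz^a_{k_a-j}/Zx$, are thus coordinates in which $\CV_{j-1}^\perp$ is spanned by contact forms. Adding the new coordinates proves the claim for $j-1$. At the last stage we find that $\CV$ is equivalent to $\mathcal C(\tau)$ near the origin. In particular it is a Goursat bundle.

By Section 2.1, the first integrals of $\CL_j$ are the functions $w$ of stage $j$, because the later flows do not move the coordinates of $M_{j-1}$. In the exceptional case $j=k$, $\rho_k=1$, they are instead the three $J^1(\R,\R)$-components of the functions $w$ of stage $k-1$. These come from the flow \eqref{xi} with the $\xi_i$ projected to $J^1(\R,\R)$. So every $\CL_j$ has the form \eqref{fol}, with all remaining variables, auxiliary ones included, counted among the $v'$.

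Here $K_0=\R(Y)$. By Lemma \ref{big} and the remarks after it, the algebra $\g(K_0)$ of $\CL_j$ contains $\mathfrak w_{e_j}$, or $\mathfrak k$ in the exceptional case. A finite intersection of residual sets is residual, so the answers can be generic for all the $\CL_j$ at once. Contact coordinates contain a complete set of first integrals of each $\CL_j$, and Proposition \ref{count} applies to each $j$ with $\rho_j>0$. The corresponding systems $\CL_j^\perp$ are strictly nested, with $\CL_k^\perp$ the smallest. The steps obtained for different $j$ are therefore distinct.
\end{proof}

\begin{remark}
Theorem \ref{one}[i] is also optimal in the number of integrations. Finite operations applied to polynomials produce only algebraic functions, and by Theorem \ref{lower} the bundle just constructed has no algebraic contact coordinates. The worst-case number of integrations is thus exactly $1$ when all finite operations are allowed, and exactly $P+1$ for the procedures of Definition \ref{proc}. We have not proved that the \emph{orders} in Theorem \ref{one} are optimal when substitution is allowed.
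\end{remark}

\section{Examples and Applications}

\begin{example}
The distribution on $\R^{21}$ in \cite[Example 5.1]{V2} has type $\langle2,0,1,0,2\rangle$. For this type the list \eqref{orders} is $3,2,1;\,1;\,2,1$, and in the worst case no procedure can shorten it or lower a term. With substitution and elimination, three integrations of orders $3,1,2$ suffice, or one of order $16$. For the contact distribution on $J^k(\R,\R^P)$ with $P\ge2$, the sequence $P+1,P,\dots,1$ is replaced by a single integration of order $P+1$.
\end{example}

\begin{example}
The kinematic car of \cite[Example 5.2]{V2} is $\CV=\{T,\pd_{u^1},\pd_{u^2}\}$, where
\[
T=\pd_t+u^1\big(\cos\theta\,\pd_x+\sin\theta\,\pd_y+L^{-1}\tan\phi\,\pd_\theta\big)+u^2\pd_\phi .
\]
It has type $\langle1,0,1\rangle$ and $\CL_3=\{\pd_{u^1},\pd_{u^2},\pd_t,\pd_\phi\}$. By Theorem \ref{point}, contact coordinates exist exactly where $u^1\ne0$. Where $\cos\theta\ne0$, the fundamental functions $x,y,t$ also serve at points with $u^1=0$. Take $u^3_0=u^2_0=x$ and $u^1_0=t$, and write $s=\tan\theta$ and $s'=\tan\phi/(L\cos^3\theta)$. Then \eqref{nf} reads
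\[
\CV^\perp=\{dy-s\,dx,\ \ ds-s'dx,\ \ dx-(Tx)\,dt,\ \ ds'-(Ts')\,dt\}.
\]
\end{example}

We end with static feedback linearisation of time-invariant control systems. Here the independent variable is the time, which is given. The fundamental functions of order $1$ can be chosen among the state variables. So $P-\rho_1$ integrations suffice, one for each chain of length at least two in the Brunovsk\'y form; compare \cite{GS}. This count is exact.

\begin{theorem}
For every type $\tau$ there is a time-invariant control-affine system, with rational functions as coefficients, that is static feedback equivalent near the origin to the Brunovsk\'y form with $\rho_j$ chains of length $j$, and has the following property. Any procedure that receives generic answers and finds a time-invariant static feedback linearisation makes at least $P-\rho_1$ steps {\rm[I]}.
\end{theorem}

\begin{proof}
Repeat the construction in the proof of Theorem \ref{lower}, without the changes for $\rho_k=1$. Let $x$ be the first coordinate of $N_k$, with $X_0=\pd_x$. Do not count $x$ as new, omit all monomials involving $x$, and take no $\xi_i$ at stage $1$. At every stage the frame is then independent of $x$, with $X_0x=1$ and $X_ax=0$ for $a>0$. So $\CV=\{X_0+\sum v_aX_a,\pd_v\}$ is a control-affine system with time $x$ and controls $v$. The contact coordinates $z^a_l$ constructed in that proof do not depend on $x$, and those with $l<k_a$ do not depend on the controls. They form a static feedback linearisation.

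Any such linearisation contains a complete set of first integrals of $\CF_j\oplus\{\pd_x\}$, where $\CF_k=\CV^{(k-1)}\cap\ker dx$. For $j\ge2$ this foliation has the form \eqref{fol}, with $x$ among the $v'$. By Lemma \ref{big} its algebra contains $\mathfrak w_{\rho_j}$. These foliations are distinct, so Proposition \ref{count}(a) gives $\rho_2+\dots+\rho_k$ distinct steps.
\end{proof}

\end{document}
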